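\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tw}[1]{{}^#1\!}
\newcommand{\ttau}{\tilde\tau}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Decomposition matrices at primes dividing $q+1$]{Decomposition matrices for groups of Lie type at large primes dividing $q+1$}
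\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C20, 20C33}

\begin{abstract}
We determine the unipotent $\ell$-decomposition matrices of $F_4(q)$, $D_5(q)$, $D_6(q)$, $\tw2D_5(q)$ and $\tw2D_6(q)$ for all $q$ and all sufficiently large primes $\ell$ dividing $q+1$. This removes every ambiguity from the approximations to these matrices found by Dudas and Malle.
\end{abstract}
\maketitle

\section{Introduction}

The dimensions of the simple modules in the unipotent $\ell$-blocks of a finite reductive group over $\mathbb F_q$, where $\ell\nmid q$, are encoded in its unipotent decomposition matrix. Outside a few families, these matrices are known only in small rank. Dudas and Malle \cite{DM} approximated them for many groups of low rank. Their hardest case is $\ell\mid(q+1)$. There, seven of their matrices contain unknown entries or columns which might be decomposable. We complete five of the seven for large $\ell$.

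\begin{thmA}
There is a constant $\ell_0$ with the following property. Let $\ell\ge\ell_0$ be a prime and let $q\equiv-1\pmod\ell$ be any prime power. Then the unipotent $\ell$-decomposition matrices of the groups below are those of \cite{DM}, with all columns indecomposable and with the following values of the unknowns.
$$\begin{array}{l|l|l}
G&\text{in \cite{DM}}&\text{values}\\\hline
D_5(q)&\text{Thm.~4.8}&d=0\\
D_6(q)&\text{Thm.~4.9}&d=0,\ (c_4,c_{12},c_{17},c_{18},c_{19},c_{20})=(3,2,2,4,6,10)\\
\tw2D_5(q)&\text{Thm.~4.16}&b=2,\ d=1\\
\tw2D_6(q)&\text{Thm.~4.18}&b=2,\ d=1\\
F_4(q)&\text{Thm.~4.24}&(x_1,\dots,x_7)=(2,2,2,2,2,0,10),\ y=0,\ z=2
\end{array}$$
\end{thmA}

The matrix for $F_4(q)$ was first studied by K\"ohler \cite{Ko}. Since \cite{DM}, Eteve has proved for large $\ell$ the positivity conjecture of \cite{DM14}, see \cite{E1}. By \cite[Rem.~4.10, 4.17, 4.25]{DM} this gives $c_{12}$, $c_{17}$, $c_{18}$, $b$, $x_1$ and $x_2$, together with bounds such as $x_3\le11$, $x_4,x_5\le17$, $y\le7$ and $z\le3$. It completes none of the five matrices. Eteve has also shown that the matrices do not depend on $q$ and $\ell$ once $\ell$ is large \cite{E2}. Our starting point is his construction.

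We read off the decomposition numbers from explicit complexes over the algebra $(S(V)\otimes\Lambda V)\rtimes W$, where $V$ is the reflection representation of the Weyl group $W$ (Theorem~\ref{thm:Q}). This description is an instance of the perverse equivalences predicted by Chuang, Craven and Rouquier, see \cite{Cr,Ro}. The use of this algebra, and of a second grading on it, was proposed by Dudas and Rouquier \cite[\S6]{Ro}. Translation by the full twist was used in a related way in \cite{BDR}. To make the description effective we prove a duality for the second grading. It yields an upper bound for decomposition numbers in the spirit of Jantzen's filtration (Proposition~\ref{prop:rank}).

Two results hold in every rank. Theorem~\ref{thm:Q}(c) gives the decomposition numbers between characters whose $A$-values differ by one, extending \cite[Cor.~4.3, 4.4]{DM} for large $\ell$ outside types $E_7$ and $E_8$. Proposition~\ref{prop:even} shows that many decomposition numbers of $D_n(q)$ are even.

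We fall short of settling all the tables in \cite{DM}. The constant $\ell_0$ is not explicit, the matrices of $E_6(q)$ and $\tw2E_6(q)$ remain incomplete, and we do not treat primes with $q\not\equiv-1\pmod\ell$.

Part~1 develops the general methods. Section~\ref{sec:tr} recalls the generic category, Section~\ref{sec:Q} constructs the complexes, and Section~\ref{sec:wt} studies their second grading. Part~2 lists the resulting tools and applies them to the five groups.

\part{Setting and general methods}

\section{Traces of Soergel bimodules}\label{sec:tr}

Let $G=\mathbf G^F$ with $\mathbf G$ simple. Let $V$ be the complex reflection representation of $W$, on which $F$ acts as $q\sigma$ with $\sigma$ a diagram automorphism. We call $\ell$ \emph{large} if it exceeds a bound depending only on the type of $G$. The isogeny type is then irrelevant. From now on $\ell$ is large and divides $q+1$.

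Put $S=S(V)$, with $V$ in degree~$1$. Let $\cS$ be the category of graded Soergel bimodules over $S$, with self-dual indecomposable objects $B_w$ and duality $\DD$. We allow rational shifts of degrees. Let $\Delta_w$ be the Rouquier complex with $B_w$ in cohomological degree $0$ and its other terms in positive degrees, and set $\Delta=\Delta_{w_0}$.

An automorphism $\gamma$ of $V$ normalising the Coxeter system up to a scalar acts on $\cS$. We write $\cT(\gamma)$ for the idempotent complete derived trace of $K^b(\cS)$ twisted by $\gamma$, with graded morphism spaces, and $\tr\colon K^b(\cS)\to\cT(\gamma)$ for the trace functor. The objects $\tr B$, $B\in\cS$, generate $\cT(\gamma)$ and have no positive extensions. Their direct summands form the \emph{heart}. The duality $\DD$ descends to $\cT(\gamma)$.

The categories $\cT(\xi\sigma)$ form a family in the scalar $\xi$. Objects of the heart at $\xi=\xi_0$ lift over $\CC[[\xi-\xi_0]]$, and so have classes in the Grothendieck group of the generic fibre.

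\begin{thm}[Eteve \cite{E1,E2}]\label{thm:E}
\begin{enumerate}
\item[(a)] The generic fibre is semisimple. Up to shifts, its simple objects are labelled by the unipotent characters of $G$. Forgetting degrees, $\tr\Delta_w$ has class $(-1)^{l(w)}R_w$, and the inclusion of a $\sigma$-stable parabolic subgroup induces Harish-Chandra induction.
\item[(b)] The unipotent parts of the projective indecomposable characters (PIMs) in the unipotent $\ell$-blocks of $G$ are the non-zero classes of the indecomposable objects in the heart of $\cT(-\sigma)$.
\end{enumerate}
\end{thm}

In \cite{E2} this is phrased with the completed dual torus, which the logarithm identifies with the completion of $S$. There one also factors out the invariants of positive degree and the torsion. This changes neither the generic fibre nor the lifting of idempotents.

In particular the decomposition matrix does not depend on $q$, so we may take $q$ prime to $30$. The matrix is then unitriangular \cite{BDT}, and the tables of \cite{DM} apply. We write $\Psi_\rho$ for the unipotent part of the PIM labelled by $\rho$. Theorem~\ref{thm:E} provides graded lifts of these characters. We record degrees by powers of a variable~$t$.

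\begin{lem}\label{lem:gr}
Let $G$ be of type $D_n$ or $\tw2D_n$. The simple objects of the generic fibre can be normalised to be self-dual. Then:
\begin{enumerate}
\item[(a)] In the graded lift of $\Psi_\rho$ containing $\rho$ in degree $0$, all multiplicities are invariant under $t\mapsto t^{-1}$. So every decomposition number is congruent modulo $2$ to its part in degree $0$.
\item[(b)] Harish-Chandra induction from type $D_{n-1}$ to $D_n$, or from $\tw2D_{n-1}$ to $\tw2D_n$, preserves degrees.
\end{enumerate}
\end{lem}

\begin{proof}
The duality fixes each $R_w$. Unipotent characters of classical groups are determined by their multiplicities in the $R_w$, see \cite[\S6]{DiMi}. So $\DD$ fixes each simple object up to a shift, which we can normalise away. Hence it also fixes each $\Psi_\rho$, and (a) follows. For (b), the induction of a simple object is self-dual and multiplicity free, so all its constituents lie in degree $0$.
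\end{proof}

Let $\Omega=(S\otimes\Lambda V)\rtimes W$ and $\Omega_0=S\rtimes W$. We give $\Omega$ three gradings, the \emph{height}, the \emph{weight} and the \emph{degree}. They equal $(0,0,1)$ on $V\subset S$ and $(1,1,1)$ on $V\subset\Lambda V$. We regard $\Omega$ as a dg algebra with zero differential, the height being the homological degree. Let $\cD$ be the category of perfect dg modules graded by degree, and $\tilde\cD$ the version graded also by weight. The shift $[1]$ raises heights by one, and $\{j,n\}$ raises weights by $j$ and degrees by $n$.

\begin{thm}[Gorsky--Hogancamp--Wedrich \cite{GHW}, Ho--Li \cite{HL}, Li \cite{Li}]\label{thm:HL}
The dg algebra $\End(\tr S)$ in $\cT(1)$ is quasi-isomorphic to $\Omega$. The subcategory generated by $\tr S$, which is thus equivalent to $\cD$, is a direct factor of $\cT(1)$.
\end{thm}

For $\chi\in\Irr W$ put $P_\chi=\Omega\otimes_{\CC W}\chi$, and let $e_\chi\in\CC W$ be a corresponding primitive idempotent. We choose the identification so that $P_\chi$ deforms to the principal series character of the split group labelled by $\chi\otimes\sgn$. Let $a_\chi$ and $A_\chi$ be the valuation and the degree of the generic degree of $\chi$, so that $a_1=A_1=0$. Put $N_\chi=a_\chi+A_\chi$.

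\section{Complexes attached to characters of $W$}\label{sec:Q}

In this section and the next we assume that $\sigma=-w_0$ and that $W$ is not of type $E_7$ or $E_8$.

Every object of $\cD$ or $\tilde\cD$ has a minimal model, built from shifts of the $P_\psi$. We call these its \emph{terms}, and $\psi$ the \emph{type} of the term. For $r\in\{1,2\}$ define $Q^r_\chi\in\tilde\cD$ as follows. Start with $P_\chi$. For $h=0,1,2,\dots$, take the $\Omega_0$-submodule of the homology $H_h$ generated by the spaces $e_\psi H_h$ with $r(a_\chi-a_\psi)>h$. Kill it by adjoining terms of height $h+1$ which correspond to its projective cover. The process stops at $h=ra_\chi$. By construction:
\begin{itemize}
\item[(Q1)] Any term $P_\psi$ other than the first has a height $h$ and a weight $j$ with $0\le j<h\le r(a_\chi-a_\psi)$.
\item[(Q2)] $e_\psi H_h(Q^r_\chi)=0$ for $h<r(a_\chi-a_\psi)$.
\item[(Q3)] Cycles of positive height lie in $\Omega^+Q^r_\chi$, where $\Omega^+$ is the part of positive degree.
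\end{itemize}
By (Q3), $Q^r_\chi$ is minimal, and it is indecomposable in $\cD$.

For $r\in\{0,1,2\}$ let $\cP_r$ consist of the objects $X\in\cD$ such that for all $\psi$:
\begin{itemize}
\item[(P1)] the terms of $X$ of type $\psi$ have height at most $-ra_\psi$;
\item[(P2)] $e_\psi H_h(X)=0$ for $h<-ra_\psi$.
\end{itemize}
If $X$ satisfies (P1) and $Y$ satisfies (P2), then $\Hom(X,Y[k])=0$ for $k>0$. A generating family without positive extensions is maximal up to sums and summands \cite[Thm.~2.18]{AI}. So $\cP_r$ is the additive closure of any generating family contained in it. One such family consists of the degree shifts of the $Q^r_\chi[-ra_\chi]$, or of the $P_\chi$ when $r=0$.

We abbreviate $Q_\chi=Q^1_\chi$. Define polynomials $d_{\psi\chi}(t)=\sum_nd_{\psi\chi}(n)\,t^n$ by
$$[Q_\chi]=\sum_\psi(-1)^{a_\chi-a_\psi}d_{\psi\chi}(t)\,[P_\psi]\qquad\text{in }K_0(\cD).$$
Below, an integer argument $n$ always denotes the coefficient of $t^n$.

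\begin{thm}\label{thm:Q}
The unipotent characters in the principal $\ell$-block of $G$ can be labelled $\rho_\chi$, $\chi\in\Irr W$, so that the following hold.
\begin{enumerate}
\item[(a)] The degree of $\rho_\chi$ is, up to sign, the generic degree of $\chi\otimes\sgn$ at $-q$. Up to a power of $t$, the graded multiplicity of $\rho_\psi$ in $\Psi_{\rho_\chi}$ is $d_{\psi\chi}(t)$.
\item[(b)] $d_{\psi\chi}(t)=t^{N_\chi-N_\psi}d_{\psi\chi}(t^{-1})$.
\item[(c)] If $a_\chi=a_\psi+1$, then $d_{\psi\chi}(t)$ is the graded multiplicity of $\psi$ in the head of the submodule of $S\otimes\chi$ generated by its isotypic components with $a$-value less than $a_\chi$.
\end{enumerate}
Moreover, there is an involutive anti-equivalence $\tau$ of $\cD$ which interchanges $P_\chi$ and $Q^2_\chi[-2a_\chi]$ and fixes $Q_\chi[-a_\chi]$, in each case up to lowering degrees by $N_\chi$.
\end{thm}

\begin{proof}
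Conjugation by $\Delta$ preserves $\cS$ and is the monoidal automorphism induced by $w_0$, see \cite{EH}. So multiplication by $\Delta$ gives an equivalence of families
$$\cT(\xi w_0)\simeq\cT(\xi),\qquad\tr X\mapsto\tr(\Delta X).$$
In particular $\cT(-\sigma)\simeq\cT(1)$. Transporting the duality of $\cT(-\sigma)$ gives an involutive anti-equivalence $\tau$ of $\cT(1)$ with $\tau(\tr Y)=\tr(\Delta^2\,\DD Y)$. It fixes $\tr B_{w_0}$, and hence $P_1$, up to a degree shift. So it preserves the block $\cD$. We normalise it so that $\tau P_1=P_1$. For $r=0,1,2$, the objects $\tr(\Delta^rB)$ with $B\in\cS$ generate and have no positive extensions.

Put $\alpha(w)=\mathbf a(w_0w)$, with $\mathbf a$ Lusztig's function. We use two known facts.
\begin{enumerate}
\item If $B_y$ occurs in cohomological degree $i$ of the minimal complex of $\Delta B_w$, then $\alpha(y)\le i\le\alpha(w)$. Indeed, in category $\mathcal O$ the dual complex becomes the minimal projective resolution of a tilting module. Its length is $\alpha(w)$ by \cite{Ma}. The lower bound is the perversity of the long intertwining functor, see \cite[\S4]{BFO} and \cite[\S3.2]{Lo}.
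\item The component of $\tr B_w$ in $\cD$, which lies in $\cP_0$, involves $P_\psi$ only if $a_\psi\le\alpha(w)$. Each $P_\psi$ occurs for some $w$ with $\alpha(w)=a_\psi$. Indeed, the class of $\tr B_w$ is the Alvis--Curtis dual of the intersection cohomology of a Deligne--Lusztig variety, so this follows from \cite[Thm.~3.8, 4.23]{Lu}.
\end{enumerate}
Let $r\in\{1,2\}$ and let $X$ be the component in $\cD$ of $\tr(\Delta^rB_w)$. By (1) and (2) it satisfies (P1). For (P2), choose $y$ with $\alpha(y)=a_\psi$ such that $P_\psi$ is a summand of $\tr B_y$. By the dual of (1), $\Delta^{-r}B_y$ is built from objects $B[i]$ with $0\le i\le ra_\psi$. So $\tr B_y$ is built from the $\tr(\Delta^rB)[i]$, and $\Hom(P_\psi[h],X)=0$ for $h<-ra_\psi$. Hence these components additively generate $\cP_r$. It follows that $\cP_1$ is a block of the heart of $\cT(-\sigma)$, and that $\tau$ preserves $\cP_1$ and interchanges $\cP_0$ and $\cP_2$.

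On the semisimple generic fibres the equivalence sends simple objects to shifts of simple objects. Let $\rho_\chi$ correspond to the deformation of $P_\chi$. Since $R_w$ is sent to $\pm R_{w_0w}$, the $\rho_\chi$ are the constituents of $R_{w_0}$, and their degrees are as stated. These are the unipotent characters of the principal block \cite{BMM}. Now (a) follows from Theorem~\ref{thm:E}, the signs being fixed by the first terms of the $Q_\chi[-a_\chi]$. Part (c) is the first step in the construction of $Q_\chi$.

By exactness of the Koszul complex, the $[P_\chi]$ are orthonormal for the graded Euler form. So $\tau$ and $\DD$ permute them up to signs and powers of $t$. At $t=1$ both fix all the classes $[\tr Y]$. Outside types $E_7$ and $E_8$, principal series characters are determined by their multiplicities in the $R_w$ \cite[\S6]{DiMi}. So both permutations and all signs are trivial. As $\DD$ fixes $\tr S$, it fixes $[P_\chi]$.

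If $w$ lies in the two-sided cell attached to $\chi\otimes\sgn$, then $[\Delta^2B_w]=t^{-N_\chi}[B_w]$ modulo terms with smaller $\alpha$, up to our global normalisation. This is the scalar by which $T_{w_0}^2$ acts on that cell. With (2) we obtain $\tau[P_\chi]=t^{-N_\chi}[P_\chi]$. Comparing first terms now gives the last assertion of the theorem, and (b) is its effect on $[Q_\chi]$.
\end{proof}

\section{Weights}\label{sec:wt}

The anti-equivalence $\tau$ does not a priori respect weights. We first remedy this.

\begin{prop}\label{prop:lift}
There are integers $\mu_\chi$, with $\mu_1=0$, and an anti-equivalence $\ttau$ of $\tilde\cD$ reversing all shifts, such that
$$\ttau P_\chi\cong Q^2_\chi[-2a_\chi]\{-\mu_\chi,-N_\chi\},\qquad\ttau^2P_\chi\cong P_\chi,\qquad\ttau Q_\chi\cong Q_\chi[-2a_\chi]\{-\mu_\chi,-N_\chi\}.$$
\end{prop}

\begin{proof}
The object $Z=\bigoplus_\chi\big(Q^2_\chi[-2a_\chi]\{0,-N_\chi\}\big)^{\chi(1)}$ of $\tilde\cD$ lifts $\tau\Omega$. The homology of its endomorphism dg algebra is isomorphic to $\Omega^{\rm op}\cong\Omega$. The weight defines a derivation $D$ of this algebra, which preserves heights and degrees and vanishes on $\CC W$. On $e_1\Omega e_1=\End(P_1)$ it is multiplication by the height.

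For $f\in V\subset S$ write $Df=\sum_w\varphi_w(f)w$. From $D(ff')=D(f'f)$ we get
$$\varphi_w(f)(wf'-f')=\varphi_w(f')(wf-f).$$
For $w\ne1$ this forces $\varphi_w$ to be a multiple of $w-1$. (When $w$ is a reflection, use also that $\varphi_w$ commutes with $w$.) By Schur's lemma $\varphi_1$ is a scalar, and it is zero because $D$ vanishes on $e_1\Omega_0e_1$. So on $\Omega_0$ the derivation $D$ is the commutator with a central element of $\CC W$. After shifting the weights of the summands of $Z$ by suitable integers $-\mu_\chi$, we may assume that $D$ vanishes on $\Omega_0$.

Then $D$ maps $V\subset\Lambda V$ into the centraliser of $S$, hence into itself. It acts there by a scalar, which equals $1$ by considering $e_1\Omega e_1$. So weight equals height on the homology of $\End(Z)$. Truncating with respect to the difference of the two gradings shows that $\End(Z)$ is formal, compatibly with weights. As $Z$ generates, we obtain $\ttau$ with $\ttau\Omega=Z$.

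After forgetting weights, $\ttau$ differs from $\tau$ by a self-equivalence fixing every $P_\chi$. Such an equivalence preserves each $\cP_r$ and fixes each $Q^r_\chi$. A lift to $\tilde\cD$ of an indecomposable object is unique up to a weight shift. In the last two formulas the shift is found by working modulo the $P_\psi$ with $a_\psi<a_\chi$.
\end{proof}

Fix $\psi,\chi$ with $\delta:=a_\chi-a_\psi>0$. Put $\mu=\mu_\chi-\mu_\psi$ and $\bar n=N_\chi-N_\psi-n$. Let $u_j(n)$ be the number of terms of $Q_\chi$ of type $\psi$, height $\delta$, weight $j$ and degree $n$. Consider the $\Omega_0$-submodule of $H_\delta(Q_\chi)$ generated by the types with $a$-value $a_\psi$. Let $g_j(n)$ be the multiplicity of $\psi$ in weight $j$ and degree $n$ of its head.

\begin{lem}\label{lem:dual}
We have $g_j(n)=u_{\mu-j}(\bar n)$.
\end{lem}

\begin{proof}
Put $m=a_\psi$, $X=Q_\chi[-a_\chi]$ and $Y=Q_\psi[-m]\{j,n\}$. Let $\cA_m$ be the class of direct sums of weight and degree shifts of the $Q_{\psi'}[-a_{\psi'}]$ with $a_{\psi'}\le m$. Conditions (P1) and (P2) refer to $r=1$. Induction on $m$ shows:

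\smallskip\noindent
$(*)$ An object satisfying (P1) whose terms have $a$-value at most $m$ is an iterated extension of objects in the $\cA_m[-k]$, $k\ge0$.
\smallskip

Let $I(Y,X)$ be the quotient of $\Hom(Y,X)$ by the span of the composites $Y\to Y'\to X$ with $Y'\in\cA_m$ indecomposable and $Y\to Y'$ not invertible. Define $I(X,Y)$ symmetrically. These two constructions are interchanged by $\ttau$. So it suffices to prove that $\dim I(Y,X)=g_j(n)$ and $\dim I(X,Y)=u_j(n)$.

The quotient $C$ of $Y$ by its first term satisfies (P1), so $\Hom(C,X[1])=0$. Hence restriction to the first term maps $\Hom(Y,X)$ onto the part of $e_\psi H_{-m}(X)$ of weight $j$ and degree $n$. By $(*)$, maps in the kernel factor through $\cA_{m-1}$. The converse holds since objects of $\cA_{m-1}$ have no homology in height $-m$. This argument is valid also when $a_\chi=m$. Applying it to $Y'$ in place of $X$, we see that the remaining composites give exactly the multiples of classes of $a$-value $m$ by elements of $\Omega_0$ of positive degree. So $\dim I(Y,X)=g_j(n)$.

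Let $L$ be the simple quotient of the first term of $Y$, so that $\dim\Hom(X,L)=u_j(n)$. The fibre $E$ of $Y\to L$ satisfies (P2) and has homology in heights at least $-m$. So $\Hom(X,Y)\to\Hom(X,L)$ is onto. A map $Y'\to Y$, with $Y'\in\cA_m$ indecomposable, becomes zero in $L$ exactly when it is not invertible. It remains to show that every map $X\to E$ factors through $\cA_m$.

Let $E'$ be the cone of a right $\cA_m$-approximation of $E$. Then $\Hom(\cA_m[-k],E')=0$ for $k\ge0$. By $(*)$, $e_{\psi'}H_h(E')=0$ for $h\le-a_{\psi'}$ when $a_{\psi'}\le m$. The same holds when $a_{\psi'}>m$, since $E'$ has homology in heights at least $-m$. So $\Hom(X,E')=0$ by (P1), as required.
\end{proof}

\begin{prop}\label{prop:rank}
For every integer $k$,
$$0\le d_{\psi\chi}(n)\le\sum_{j<k}u_j(n)+\sum_{j<\mu-k}u_j(\bar n).$$
\end{prop}

\begin{proof}
Let $\kappa$ be the Koszul differential on $\Omega$. It lowers height and weight by one, and $(\Omega,\kappa)\to\CC W$ is a quasi-isomorphism. Write $Q=Q_\chi$, with differential $\partial$. We deform $\partial$ to a differential $\partial'=\partial+\partial_1+\partial_2+\cdots$ over $(\Omega,\kappa)$, where $\partial_i$ preserves degrees and lowers weights by $i$. This is possible because the successive obstructions lie in $\Hom_\cD(Q,Q[2])=0$. The sum is finite.

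The map $(Q,\partial')\to Q/\Omega^+Q$ is a quasi-isomorphism. By (Q2) and the filtration by weight, $e_\psi H(Q,\partial')$ lies in heights at least $\delta$. By (Q1), $e_\psi(Q/\Omega^+Q)$ lies in heights at most $\delta$. So $e_\psi H(Q,\partial')$ is concentrated in height $\delta$ and has dimension $d_{\psi\chi}(n)$ in degree $n$. It embeds into the space $U$ spanned by the terms of type $\psi$ and height $\delta$.

By (Q2), each class of height $\delta$ in $H(Q,\partial)$ whose type has $a$-value $a_\psi$ lifts to a $\partial'$-cycle, by adding terms of smaller weight. The lifts of type $\psi$ span $e_\psi H(Q,\partial')$. Multiples of lifts by elements of $\Omega_0$ of positive degree map to zero in $U$. By (Q3), the lift of a generator of weight $j$ maps into the part of $U$ of weight less than $j$. Hence
$$d_{\psi\chi}(n)\le\sum_{j<k}u_j(n)+\sum_{j>k}g_j(n).$$
Now apply Lemma~\ref{lem:dual}.
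\end{proof}

\begin{lem}\label{lem:mu}
We have $\mu_\chi=1$ if $a_\chi=1$. If $\psi$ occurs in $V\otimes\chi$ and $a_\chi-a_\psi\in\{0,1\}$, then $\mu_\chi-\mu_\psi=a_\chi-a_\psi$.
\end{lem}

\begin{proof}
Suppose that $a_\chi-a_\psi=1$ and $d_{\psi\chi}\ne0$. By Theorem~\ref{thm:Q}(c) this covers the first assertion, with $\psi=1$, and one case of the second. Proposition~\ref{prop:rank} with $k=0$ gives $\mu\ge1$. Some $u_0(n)$ is non-zero by (Q1), so some $g_\mu(n)$ is non-zero. Classes of height $1$ have weight at most $1$, so $\mu=1$.

Let $a_\chi=a_\psi=m$ and $\psi\subset V\otimes\chi$. Then $e_\psi H_0(Q_\chi)\ne0$. By the proof of Lemma~\ref{lem:dual}, there is a map $Q_\psi[-m]\to Q_\chi[-m]$ of weight $0$ which does not factor through $\cA_{m-1}$. Its image under $\ttau$ does not factor either, so it gives a non-zero class in $H_0(Q_\psi)$ of weight $\pm(\mu_\chi-\mu_\psi)$. But $H_0$ has weight $0$.
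\end{proof}

Let $Q^0_\chi$ be the part of $Q_\chi$ of weight zero. It is a complex of projective $\Omega_0$-modules.

\begin{lem}\label{lem:zero}
Assume that $\mu_\chi=a_\chi$ and that $\mu_\psi=a_\psi$ whenever $a_\psi<a_\chi$. Then $e_\psi H(Q^0_\chi)=0$ whenever $a_\psi<a_\chi$.
\end{lem}

\begin{proof}
We ignore shifts of height and degree. Under $\ttau$, a class in $e_\psi H(Q^0_\chi)$ corresponds to a map from $Q_\chi$, with weights lowered by $a_\chi$, to $\ttau P_\psi$. By (Q1), the terms of the source are $P_\chi$ in weight $-a_\chi$ and various $P_{\psi'}$ in weights less than $-a_{\psi'}$. All weights in $\ttau P_\psi$ are at least $-a_\psi>-a_\chi$. Applying $\ttau$ shows that $e_{\psi'}H(\ttau P_\psi)$ has the same weights as $e_\psi H(\ttau P_{\psi'})$, and these are at least $-a_{\psi'}$. So no term of the source maps non-trivially to $\ttau P_\psi$, and the map is zero.
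\end{proof}

\part{Decomposition matrices}

\section{Description of the strategy}\label{sec:strategy}

Unipotent characters carry their labels from \cite{DM}, in square brackets. Characters of $W$ are labelled by bipartitions in round brackets, or as in \cite{Ca}. In each application below, Lemma~\ref{lem:mu} shows that $\chi$ satisfies the hypothesis of Lemma~\ref{lem:zero}: one passes from $\chi$, and from each character of smaller $a$-value, to a character of $a$-value at most $1$ by the steps allowed there. We use the following tools.

\begin{itemize}
\item[(Sym)] The polynomial $d_{\psi\chi}(t)$ is symmetric about $(N_\chi-N_\psi)/2$. If $-1\in W$, its exponents are all even or all odd, according as $-1$ acts on $\psi\otimes\chi$ by $1$ or by $-1$.

\item[(Rec)] Let $T=\sum T_nt^n$ be the Euler characteristic of the terms of $Q^0_\chi$, and $K=\sum K_nt^n$ that of its homology, both in the character ring of $W$. Then $T_0=K_0=\chi$ and
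$$K_n-T_n=\sum_{i\ge1}(-1)^{i-1}\Lambda^iV\otimes K_{n-i}\qquad(n\ge1).$$
Here $T_n$ involves only $a$-values less than $a_\chi$, and by Lemma~\ref{lem:zero} $K_n$ involves only the others. So the character table of $W$ determines $K_n$ and $T_n$ recursively.

If $\delta=1$, then $d_{\psi\chi}(n)=-\langle\psi,T_n\rangle$. If $\delta=2$, then $d_{\psi\chi}(n)=\langle\psi,T_n\rangle+u_1(n)$.

\item[(Gen)] Put $M=V\otimes H_0(Q^0_\chi)$, with $V$ in degree $1$. The terms of $Q_\chi$ of weight $1$ and height $2$ correspond to minimal generators of the submodule of $M$ generated by the types with $a$-value at most $a_\chi-2$.

\item[(Spr)] Attach to $\psi$ the nilpotent orbit given by the Springer correspondence for $\psi\otimes\sgn$. The \emph{standard module} of $\psi$ is the quotient of $S\otimes\psi$ by the submodule generated by the types attached to the boundary of this orbit. Kato \cite{Ka1,Ka2} proved that $S\otimes\chi$ has a finite filtration by shifts of standard modules, with smaller orbits lower in the filtration.

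Let $I$ be the set of types attached to a closed union of orbits. Denote by a bar the quotient of an $\Omega_0$-module by the submodule generated by the types in $I$. It follows that $\overline{S\otimes\chi}$ has a finite projective resolution whose higher terms have types in $I$.
\end{itemize}

We note one consequence of (Spr). Suppose that $\chi\notin I$, that $I$ contains all $\psi$ with $a_\psi<a_\chi$, and that no other member of $I$ occurs in $Q^0_\chi$ in degrees at most $n$. Then \emph{$Q^0_\chi$ has no homology of positive height in degrees at most $n$}. Indeed, consider the cone of the map from $Q^0_\chi$ to the above resolution. The terms of its minimal model have types in $I$. Its homology has no such types in degrees at most $n$, so it has no terms in these degrees.

\section{Unipotent decomposition matrices of $D_5(q)$ and $D_6(q)$}

\begin{prop}\label{prop:even}
Let $G=D_n(q)$ with $n\ge4$. If one of $\rho,\rho'$ lies in the principal series and the other lies in the Harish-Chandra series of the cuspidal unipotent character of $D_4(q)$, then the multiplicity of $\rho'$ in $\Psi_\rho$ is even.
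\end{prop}

\begin{proof}
Here $\sigma=1$. The scalar $\xi$ acts on $\cS$, and thus on $\cT(\xi)$, by fixing objects and multiplying morphisms of degree $m$ by $\xi^m$. The twisting automorphism is canonically isomorphic to the identity on the trace. So we obtain automorphisms $\Theta_X$ of all objects $X$, with $\Theta_Yf=\xi^mf\Theta_X$ for $f\colon X\to Y$ of degree $m$. They commute with induction, and $\Theta_{\tr S}=1$.

Let $\lambda_\rho$ be the value at $\xi=-1$ of the scalar by which $\Theta$ acts on the self-dual simple object $\rho$. On an indecomposable graded object at $\xi=-1$, the automorphism $\Theta$ has a single eigenvalue. So $\rho'$ can occur in an integral degree $m$ of $\Psi_\rho$ only if $\lambda_{\rho'}=(-1)^m\lambda_\rho$. By Lemma~\ref{lem:gr}(b), $\lambda$ is constant on Harish-Chandra series. It equals $1$ on the principal series.

In type $D_4$ take $\chi=(1.21)$ and $\psi=(.31)$. Then $\rho_\chi$ is the cuspidal character and $\rho_\psi$ lies in the principal series. We have $N_\chi-N_\psi=4$ and $d_{\psi\chi}(t)=t+t^3$ by Theorem~\ref{thm:Q}(c) and (Sym). So $\rho_\psi$ occurs in degrees $\pm1$, and $\lambda_{\rho_\chi}=-1$.

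Hence the multiplicities in the statement have no part in degree $0$, and Lemma~\ref{lem:gr}(a) applies.
\end{proof}

\begin{thm}
Theorem~A holds for $D_5(q)$ and $D_6(q)$.
\end{thm}

\begin{proof}
In $D_5(q)$ the multiplicity of $[1^2.21]$ in $\Psi_{[D_4:2]}$ is $2-d$, with $d\in\{0,1\}$. So $d=0$ by Proposition~\ref{prop:even}.

Now let $G=D_6(q)$. By the proof of \cite[Thm.~4.9]{DM}, only columns 9 and 12 might be decomposable. Column 9 might contain each of $\Psi_{[1^2.31]}$ and $\Psi_{[1.31^2]}$ at most once. Column 12 might contain each of $\Psi_{[1^2.2^2]}$ and $\Psi_{[1^2.21^2]}$ at most once. Both columns are labelled by characters in the $D_4$-series, and their entries in the principal series are even. Removing any of these summands would create an odd entry. So both columns are indecomposable.

By \cite[Rem.~4.10]{DM} and \cite{E1} we have $c_{12}=c_{17}=2$, $c_{18}=4$ and $5\le c_{19}\le7$. Here $c_{19}$ is the multiplicity of $[1.1^5]$ in $\Psi_{[D_4:.1^2]}$. So it is even, and $c_{19}=6$. Then $c_{20}=24-15c_{17}-5c_{18}+6c_{19}=10$.

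Finally, $c_4$ is the multiplicity of $[1^3\pm]$ in $\Psi_{[.2^3]}$. Take $\chi=(2.31)$ and $\psi=(3\pm)$, so that $\rho_\chi=[.2^3]$ and $\rho_\psi$ is one of $[1^3\pm]$. We have $a_\chi=4$, $a_\psi=3$ and $N_\chi-N_\psi=6$. By (Rec),
\begin{align*}
T_1&=-(1.41)-(3+)-(3-),\\
K_1&=(1.32)+(1.31^2)+2(3.21)+(21+)+(21-),
\end{align*}
and $\langle\chi,K_2\rangle=8-4=4$. Moreover $V\otimes\psi=(2.4)+\chi$, $\langle\Lambda^2V\otimes\psi,K_1\rangle=4$ and $\langle\Lambda^3V\otimes\psi,\chi\rangle=1$. So $\langle\psi,T_3\rangle=-4+4-1=-1$. By (Sym), $d_{\psi\chi}(t)=t+t^3+t^5$, and $c_4=3$.
\end{proof}

\section{Unipotent decomposition matrices of $\tw2D_5(q)$ and $\tw2D_6(q)$}

\begin{thm}
Theorem~A holds for $\tw2D_5(q)$ and $\tw2D_6(q)$. In particular, in $\tw2D_5(q)$,
$$\Psi_{[1^4.]}=[1^4.]+2[.2^2]+3[1.1^3]+5[.21^2]+8[.1^4].$$
\end{thm}

\begin{proof}
By \cite[Thm.~4.16]{DM}, the only unknown column for $\tw2D_5(q)$ is
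$$[1^4.]+b[.2^2]+3[1.1^3]+(3b-d)[.21^2]+(3+5b-5d)[.1^4].$$
These five characters are the $\rho_\psi$ for $\psi=(1.31)$, $(2.3)$, $(.41)$, $V$ and $1$. Their $a$-values are $3,2,2,1,0$ and their $N$-values are $16,12,10,8,0$. Take $\chi=(1.31)$. By (Rec),
\begin{align*}
K_1&=(.32)+(.31^2)+(1^2.3)+(2.21)+(1^2.21),\\
K_2&=3(1.31)+2(1.2^2)+2(1.21^2)+(2.21)+(2.1^3)+(1^2.3)+(1^2.21),
\end{align*}
and
$$T_1=-(.41)-(2.3),\quad T_2=0,\quad\langle V,T_3\rangle=0,\quad\langle(1^2.3),K_3\rangle=2,\quad\langle V,T_4\rangle=1.$$
So $d_{(2.3),\chi}(t)=t+t^3$ by (Sym), and $b=2$.

Now take $\psi=V$, so that $\delta=2$. The types with $a\le2$ are those attached to the closed union of the orbits $1^{10}$, $2^21^6$, $2^41^2$ and $31^7$. So $Q^0_\chi$ is a resolution by (Spr), and $K$ is the character of $H_0=H_0(Q^0_\chi)$. We have $V\otimes V=1+(.41)+(2.3)+(1^2.3)$. Hence $M$ does not contain the trivial character, and it contains $V$ with multiplicities $0,1,1,2$ in degrees $1,2,3,4$. Since $V$ does not occur in $V\otimes V$, (Gen) gives $u_1(1)=0$ and $u_1(2)=u_1(3)=1$. We claim that $u_1(4)=0$.

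View elements of free $S$-modules as polynomial functions of $v=\sum v_i\epsilon_i\in V$, where $(\epsilon_i)$ is the standard basis. Let $\pr\colon V\otimes\Lambda^2V\to\chi$ be the projection. It is non-zero on the span of the $\epsilon_i\otimes(\epsilon_i\wedge\epsilon_k)$, which affords $V+\chi$. Define a map of degree $2$ by
$$\beta\colon S\otimes V\to M,\qquad f\mapsto\sum_k\epsilon_k\otimes\pr\big(v\otimes(\epsilon_k\wedge f)\big).$$
It suffices to show that its composites with the endomorphisms $|v|^2$ and $\operatorname{diag}(v_i^2)$ of $S\otimes V$ are linearly independent.

Specialise to a point $v$ with $v_1=v_2=v_3\ne0$. It is fixed by $\mathfrak S_3$. No character with $a\le2$ contains the sign character of $\mathfrak S_3$. So the fibre of $H_0$ at $v$ surjects onto the sign-isotypic part of $\chi$. Let $V'\subset V$ be the reflection representation of $\mathfrak S_3$, and let $\omega$ span $\Lambda^2V'$. The component of $v\otimes\omega$ in $V+\chi$ is non-zero and of sign type. So $\pr(v\otimes\omega)\ne0$, and therefore $\beta$ is non-zero on $V'$ at $v$. On $V'$ the two endomorphisms act by $3v_1^2+v_4^2+v_5^2$ and by $v_1^2$. These functions are linearly independent, which proves the claim.

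By (Rec) and (Sym), $d_{V,\chi}(t)=t^2+t^3+t^4+t^5+t^6$. So $3b-d=5$ and $d=1$.

The matrix of $\tw2D_6(q)$ involves the same $b$ and $d$. By the proof of \cite[Thm.~4.18]{DM}, the only other ambiguity is whether $[2.21]$ occurs once or twice in $\Psi_{[.5]}$. We show that this multiplicity is even.

In $\tw2D_3(q)=\tw2A_3(q)$ we have $d_{1,V}(t)=t+t^2+t^3$ by Theorem~\ref{thm:Q}(c). So the graded lift of $\Psi_{[.2]}$ is $[.2]+(t^{-1}+1+t)[.1^2]$. By Lemma~\ref{lem:gr}(b), the part in degree $0$ of its induction to $\tw2D_4(q)$ is
$$[.3]+[1.2]+[1.1^2]+2[.21]+[.1^3].$$
By the proof of \cite[Thm.~4.13]{DM}, this induction equals $\Psi_{[.3]}+\Psi_{[1.2]}+\Psi_{[.21]}$, where $\Psi_{[1.2]}=[1.2]+[1.1^2]+[.21]$. By self-duality the three summands occur unshifted, and $\Psi_{[1.2]}$ lies entirely in degree $0$. So the part of $\Psi_{[.3]}$ in degree $0$ is contained in $[.3]+[.1^3]$.

Now induce $\Psi_{[.3]}$ to $\tw2D_6(q)$. The constituent of smallest $a$-value is $[.5]$, which occurs once, in degree $0$. So $\Psi_{[.5]}$ is an unshifted summand. By the branching rule, $[2.21]$ does not occur in the induction of $[.3]+[.1^3]$. By Lemma~\ref{lem:gr}(a) its multiplicity in $\Psi_{[.5]}$ is even, and so it equals $2$.
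\end{proof}

\section{Unipotent decomposition matrix of $F_4(q)$}

\begin{thm}
Theorem~A holds for $F_4(q)$. The three columns with unknown entries in \cite[Thm.~4.24]{DM} are as given in Table~\ref{tab:F4}.
\end{thm}

\begin{table}[ht]
\caption{$F_4(q)$, $\ell\mid(q+1)$ large: three cuspidal PIMs}\label{tab:F4}
$\begin{array}{l|cc|l|ccc}
\psi&a_\psi&N_\psi&\rho_\psi&&&\\\hline
\phi_{12,4}&4&24&F_4^{II}[1]&1&&\\
\phi_{4,8}&4&24&F_4^{I}[1]&.&1&\\
\phi_{16,5}&4&24&F_4[-1]&.&.&1\\
\phi'_{8,3},\ \phi''_{8,3}&3&18&[\phi'_{8,9}],\ [\phi''_{8,9}]&2&.&2\\
\phi_{9,2}&2&16&[\phi_{9,10}]&2&.&2\\
\phi'_{2,4},\ \phi''_{2,4}&1&12&[\phi'_{2,16}],\ [\phi''_{2,16}]&2&2&2\\
V&1&12&[B_2\!:\!.1^2]&.&.&.\\
1&0&0&[\phi_{1,24}]&10&4&6
\end{array}$
\end{table}

\begin{proof}
The first four columns of the table follow from Theorem~\ref{thm:Q}(a), and they list all $\psi$ with $a_\psi\le3$. All arguments are symmetric in the characters $\phi'$ and $\phi''$. We write $\phi_8$ for either $\phi_{8,3}$, and $\phi_2$ for either $\phi_{2,4}$. We abbreviate $\phi_9=\phi_{9,2}$, $\phi_{12}=\phi_{12,4}$ and $\phi_{16}=\phi_{16,5}$. We shall use
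\begin{gather*}
S^2V=1+\phi_9,\qquad S^3V=V+\phi'_{8,3}+\phi''_{8,3},\qquad V\otimes\phi_9=V+\phi'_{8,3}+\phi''_{8,3}+\phi_{16},\\
V\otimes\phi_2=\phi_8,\qquad\Lambda^2V\otimes\phi_2=\phi_{12}.
\end{gather*}
By \cite{DM}, it is enough to find the entries $x_1,x_2$ (rows $\phi_8$), $x_3$ (row $\phi_9$) and $x_4,x_5$ (rows $\phi_2$) of the first PIM, and the entries $y$ and $z$ in row $\phi_9$ of the other two.

\smallskip
\emph{Step 1: the row $\phi_9$.} Take $I=\{\psi\mid a_\psi\le1\}$ in (Spr). These are the types attached to the orbits $0$, $A_1$ and $\tilde A_1$. The type $\phi_9$ is the only one attached to $A_1+\tilde A_1$, and this orbit lies in the closure of every orbit not yet named. So $e_{\phi_9}\overline{S\otimes\chi}$ is free over the connected graded algebra $E=\End(\overline{S\otimes\phi_9})$, for every $\chi$.

Let $\chi$ be one of $\phi_8$, $\phi_{12}$, $\phi_{4,8}$. By Lemma~\ref{lem:zero}, the homology of $Q^0_\chi$ has no type in $I$. By (Spr) it is therefore unchanged on passing to $\overline{Q^0_\chi}$. So $e_{\phi_9}\overline{Q^0_\chi}$ is a bounded acyclic complex of free $E$-modules. It remains acyclic modulo the ideal $E^+$ of elements of positive degree.

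For $\chi=\phi_8$ we have $d_{\phi_9,\chi}(t)=t$ by (Sym). So $e_{\phi_9}\overline{S\otimes\phi_8}$ is free on one generator of degree $1$. For $a_\chi=4$, the complex $\overline{Q^0_\chi}$ has length at most $2$, and its terms of height $2$ have type $\phi_9$. Modulo $E^+$ they inject into the part of height $1$. By minimality they inject into the summand coming from the terms of type $\phi_8$. Hence, for $\psi=\phi_9$, we have coefficientwise
\begin{equation}\label{eq:u0}
\sum_nu_0(n)t^n\le t\big(d_{\phi'_{8,3},\chi}(t)+d_{\phi''_{8,3},\chi}(t)\big).
\end{equation}
Proposition~\ref{prop:rank} with $k=1$ and $\mu=2$ gives
\begin{equation}\label{eq:d9}
d_{\phi_9,\chi}(n)\le u_0(n)+u_0(8-n).
\end{equation}

For $\chi=\phi_{4,8}$ the right side of \eqref{eq:u0} is zero, by the table in \cite{DM}. So $y=0$.

For $\chi=\phi_{16}$, (Sym) shows that $d_{\phi_9,\chi}(t)$ has odd exponents and is symmetric about $4$. So $z$ is even. As $z\in\{2,3\}$ by \cite[Rem.~4.25]{DM} and \cite{E1}, we get $z=2$.

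From now on let $\chi=\phi_{12}$. Then (Rec) gives
\begin{align*}
K_1&=\phi_{16}+\phi'_{8,9}+\phi''_{8,9},&T_1&=-\phi'_{8,3}-\phi''_{8,3},\\
K_2&=\phi'_{9,6}+\phi''_{9,6}+2\phi_{9,10}+\phi_{12}+\phi'_{6,6}+\phi''_{6,6},&T_2&=\phi'_{2,4}+\phi''_{2,4},\\
K_3&=2\phi_{4,13}+\phi'_{4,7}+\phi''_{4,7}+2\phi'_{8,9}+2\phi''_{8,9}+3\phi_{16},&T_3&=0,\qquad T_4=1.
\end{align*}
Further, $\langle\phi_{12},K_4\rangle=3$ and $\langle\phi_2,T_6\rangle=3-2=1$.

By (Sym), $d_{\phi_8,\chi}(t)=t+t^5$, so $x_1=x_2=2$. By \eqref{eq:u0} and \eqref{eq:d9}, $d_{\phi_9,\chi}(t)$ has only the exponents $2$ and $6$. The module $M$ has no type with $a\le2$ in degree $1$, and contains $\phi_9$ once in degree $2$. So $d_{\phi_9,\chi}(2)=1$ by (Rec) and (Gen), and $x_3=2$. We also see that $u_1(4)=0$ for $\psi=\phi_9$.

\smallskip
\emph{Step 2: terms of type $\phi_2$ and weight $1$.} The types attached to the closures of the orbits $A_2$ and $\tilde A_2$ are those with $a\le3$ together with one linear character. The latter does not occur in $Q^0_\chi$ in degrees at most $2$. By (Spr), $Q^0_\chi$ has no homology of positive height in these degrees.

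Let $C_h$ be the projective $\Omega_0$-module spanned by the terms of weight $1$ and height $h$. The part of $Q_\chi$ of weight $1$ is an extension of the complex $C_\bullet$ by $V\otimes Q^0_\chi$. The types with $a\le2$ in $M$ are $\phi_9$, in even degrees, and $V$, in odd degrees starting from $3$. By Step~1, $C_2$ has one generator of type $\phi_9$ in degree $2$ and none in degree $4$.

In degree $3$, both $M$ and $V\otimes\phi_9\subset C_2$ contain $V$ once. We claim that the map between these two copies is non-zero. By adjunction it is the composite $V\otimes V\to V\otimes\phi_{16}\to K_2$, where the first map comes from the non-zero trilinear map
$$(f,f',f'')\mapsto\pr_{\phi_{16}}\big(\pr_{\phi_9}(f\otimes f')\otimes f''\big).$$
This map is symmetric in $f,f'$. It is not symmetric in $f',f''$, because $\phi_{16}$ does not occur in $S^3V$. So the first map is non-zero on $\Lambda^2V$. The character $\Lambda^2V$ occurs once in $V\otimes K_1$ and once in its quotient $K_2$. This proves the claim. Consequently $C_2$ has no generator in degree $3$, and $C_3$ has no generator in degree at most $3$.

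The multiplicities of $\phi_2$ in $S^mV\otimes\phi_9$ are $0,1,2$ for $m=0,2,4$, and $\phi_2$ does not occur in $S^mV\otimes V$ for $m<3$. So $e_{\phi_2}C_2$ has dimensions $0,1,2$ in degrees $2,4,6$. By Lemma~\ref{lem:zero}, $e_{\phi_2}(V\otimes Q^0_\chi)=e_{\phi_8}Q^0_\chi$ is acyclic. So $e_{\phi_2}C_3\to e_{\phi_2}C_2$ is onto by (Q2), and $C_3$ has exactly one generator of type $\phi_2$ in degree $4$.

The generators of $C_3$ in degrees $4$ and $5$ have $a$-value at most $1$. In degree $6$, the only element of type $\phi_2$ that they produce is $|v|^2$ times the generator just found. Its image in the free $S$-module $C_2$ is non-zero. So there is exactly one generator of type $\phi_2$ in degree $6$, and $e_{\phi_2}C_3\to e_{\phi_2}C_2$ is bijective in degrees at most $6$. For $\psi=\phi_2$ we conclude that
$$u_1(2)=0,\qquad u_1(4)=u_1(6)=1,\qquad g_1(6)=0.$$
There are no terms of type $\phi_2$, weight $1$ and height $2$.

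\smallskip
\emph{Step 3: terms of type $\phi_2$ and weight $2$.} By (Q1) these have height $3$. Since $\mu=3$ and $\bar6=6$, Lemma~\ref{lem:dual} gives $u_2(6)=g_1(6)=0$.

In general, these terms correspond to generators of a submodule of a quotient of $\Lambda^2V\otimes H_0$, where $H_0=H_0(Q^0_\chi)$. We have $e_{\phi_2}(\Lambda^2V\otimes H_0)\cong e_{\phi_{12}}H_0$, and the right side is one-dimensional in each of the degrees $0$ and $2$. So $u_2(2)\le1$.

Take a non-zero real point with stabiliser of type $A_2\times\tilde A_1$. The sign character of the stabiliser occurs in $\phi_{12}$ and in no character with $a\le3$. So $H_0$ has a non-zero fibre at this point, and $|v|^2$ does not annihilate its generators. Hence the part of $e_{\phi_{12}}H_0$ in degree $2$ is $|v|^2$ times the part in degree $0$, and $u_2(4)=0$.

\smallskip
\emph{Step 4: conclusion.} Summing over the three weights gives
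$$d_{\phi_2,\chi}(n)=-\langle\phi_2,T_n\rangle+u_1(n)+u_2(n).$$
This is at most $0$ for $n=2$, so it is $0$ there. It equals $1$ for $n=4$ and $0$ for $n=6$. By (Sym), $d_{\phi_2,\chi}(t)=t^4+t^8$. So $x_4=x_5=2$. The relations of \cite[Thm.~4.24]{DM} now give
$$x_6=4-2x_1-2x_2+2x_3=0,\qquad x_7=4-x_3+2x_4+2x_5=10.$$
The remaining entries of Table~\ref{tab:F4} are given in \cite{DM} in terms of $y$ and $z$.
\end{proof}

This completes the proof of Theorem~A.

\begin{rem}
The value $d=0$ found for $D_5(q)$ also applies to the table for $E_6(q)$ in \cite[Thm.~4.12]{DM}. We do not decide whether the two columns left in doubt there are indecomposable. Theorem~\ref{thm:Q} applies to $\tw2E_6(q)$, but we have not computed the complexes $Q_\chi$ in that case.
\end{rem}

\end{document}
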